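\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\BP{\mathbb P}
\def\BZ{\mathbb Z}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fl{\mathfrak l}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\ep{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On the sphericality of tangential varieties]{On the sphericality of tangential varieties of rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Landsberg and Weyman that classifies the rational homogeneous varieties with spherical tangential variety. Sphericality passes to root subsystems, and every failure of it is detected by a dimension count in type $A_2$, $B_2$, $G_2$ or $G_2\times A_1$. The proof uses neither the classification of spherical modules nor sheaf cohomology, and it treats all embeddings at once. We also correct the statement in one case, the quadric $G_2/P_1\subset\BP^6$.
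\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero. Fix a connected semisimple group $G$ and a nontrivial irreducible $G$-module $V$, and let $X=G/P\subset \BP V$ be the closed orbit. The embedded tangent spaces of $X$ sweep out its {\it tangential variety} $\tau(X)\subset\BP V$.

Landsberg and Weyman \cite[Theorem 1.1]{LW} characterized the $X$ with $\tau(X)$ spherical in terms of compact Hermitian symmetric spaces (CHSS). We give a new proof of this theorem. Their further results, on coordinate rings and ideals, are not discussed here.

In \S\ref{yessect} we construct a dense Borel orbit in the spherical cases. In \S\ref{subsect} we show that sphericality of $\tau(X)$ is inherited by root subsystems, and find four subsystems for which the tangential variety has larger dimension than a Borel subgroup. In \S\ref{nosect} we check that these account for all the remaining cases.

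\subsection{Notation}
Lie algebras are written in German letters, and roots, fundamental weights $\omega_i$ and coordinates $\ep_i$ are as in \cite{bour}. Fix a Borel subgroup $B\subset P$ and a Cartan subalgebra $\ft\subset\fb$. Let $\Phi\supset\Phi^+$ be the roots and the positive roots, let $e_\gamma$ be a root vector for $\gamma\in\Phi$, and put $f_\gamma=e_{-\gamma}$. Let $v\in V$ be a highest weight vector, of weight $\lambda$, and set
$$
R=\{\gamma\in\Phi\mid(\lambda,\gamma)>0\}.
$$
In the Levi decomposition $\fp=\fl\oplus\fn$, the roots of $\fl$ are those orthogonal to $\lambda$ and the roots of $\fn$ are those in $R$. Let $\fn^-$ be the span of the $f_\gamma$ with $\gamma\in R$, and let $B_0=B\cap L$. The affine tangent space
$$
E=\hat T_{[v]}X=Kv\oplus\fn^-.v
$$
has as a basis $v$ and the $f_\gamma v$, $\gamma\in R$. The variety $\tau(X)=G.\BP E$ is closed and irreducible, being the image of $G\times_P\BP E$.

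We may assume that $G$ is a product of simple groups acting nontrivially on $V$. The {\it factors} of $X$ are the corresponding homogeneous spaces. A factor is {\it cominuscule} if its $\fn$ is abelian; this puts no condition on the embedding. The maximal parabolic subgroup attached to $\omega_k$ is $P_k$.

\subsection{Sphericality}
An irreducible $G$-variety is {\it $G$-spherical} if a Borel subgroup of $G$ has a dense orbit in it. We do not require normality.

\begin{theorem}\label{mainthm}
Suppose $X=G/P\subset\BP V$ is not the quadric $G_2/P_1\subset\BP^6$. Then the following are equivalent.
\begin{enumerate}
\item $\tau(X)$ is $G$-spherical.
\item Each factor of $X$ is cominuscule, or $B_n/P_n$, or $C_n/P_1$.
\item $X$ admits the structure of a CHSS, possibly for a larger group, and has no factor $G_2/P_1$.
\end{enumerate}
For $X=G_2/P_1\subset\BP^6$, the variety $\tau(X)=\BP^6$ is $G_2$-spherical.
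\end{theorem}

In \cite{LW} the equivalence of (1) and (3) is stated without an exception. The last assertion shows that this one embedded variety must be set aside. The other embeddings of $G_2/P_1$, and all products involving it, behave as stated there.

Condition (2) is simply (3) written out. Indeed, $\Aut(X)^0$ is the product of the corresponding groups for the factors. By \cite{Dem}, for $G$ simple, $\Aut(G/P)^0$ is the adjoint group of $G$, except for
$$
C_n/P_1=A_{2n-1}/P_1,\qquad B_n/P_n=D_{n+1}/P_{n+1},\qquad G_2/P_1=B_3/P_1
$$
($n\geq2$), where it is the adjoint group of the right hand side. The three right hand sides are cominuscule and the left hand sides are not. So $X$ is a CHSS, that is, a product of cominuscule varieties for some group, exactly when each of its factors is cominuscule or one of these three. It therefore remains to compare (1) and (2), and to treat the quadric.

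\subsection{Earlier work}
The proof in \cite{LW} uses the second fundamental form to reduce to the $L$-module $T_{[v]}X$, under the hypothesis $\dim\tau(X)=2\dim X$. It then invokes Kac's classification of irreducible spherical modules \cite{Kac}, and treats the surviving families by separate calculations, with the Bott--Borel--Weil theorem in type $A$. None of this is needed below. In particular we need not know when the dimension hypothesis holds. It fails for the non-cominuscule varieties $C_3/P_2\subset\BP^{13}$ and $F_4/P_4\subset\BP^{25}$, which have dimensions $7$ and $15$.

Several of our steps have precedents. Lemma \ref{linlem} is the easy direction of \cite[Lemma 2.1]{LW}. The modules in Proposition \ref{yesprop} are known to be spherical \cite{Kac,BR}, and in the cominuscule case we use Kostant's cascade; see \cite{Kos,Pan}. Lemma \ref{stablelem} is due to Brion and Vinberg \cite{Br86,Vin}, and the induction in its proof is that of Knop \cite{Knop}. Proposition \ref{subprop} adapts Brion's observation \cite[Proposition 7.1]{Br97} that in a spherical variety the fixed components of a codimension one subtorus are spherical for its centralizer. Results on secant varieties close to Lemma \ref{dimlem} are in \cite{Kaji}. Rank two subsystems obstruct the sphericality of nilpotent orbits in \cite{FS,Gan}, and the combinatorics of \S\ref{nosect} is that of fully commutative quotients of Weyl groups; see \cite[Theorem 6.1]{Stem} and \cite[Proposition 4.1]{BP}. Our contribution is to apply restriction to subsystems to $\tau(X)$ itself, which turns the classification into a dimension count.

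We prove all of these steps. Beyond basic Lie theory and algebraic geometry, the equivalence of (1) and (2) uses only Rosenlicht's theorem \cite{Ros}: if an algebraic group acts on an irreducible variety and all invariant rational functions are constant, then there is a dense orbit.

\section{Cases where $\tau(X)$ is spherical}\label{yessect}

In this section we prove that (2) implies (1), and treat the quadric.

\begin{lemma}\label{linlem}
If $[\fb_0,x]=\fn^-$ for some $x\in\fn^-$, then $\tau(X)$ is $G$-spherical.
\end{lemma}

\begin{proof}
The map $y\mapsto[v+y.v]$ is an $L$-equivariant open embedding of $\fn^-$ in $\BP E$, so $B_0$ has a dense orbit in $\BP E$. As $N^-P$ is dense in $G$, the set $N^-.\BP E$ is dense in $\tau(X)$. Hence the Borel subgroup $N^-B_0$ has a dense orbit in $\tau(X)$.
\end{proof}

We build $x$ one root vector at a time.

\begin{lemma}\label{steplem}
Let $M$ be a finite-dimensional module over a Lie algebra $\fa$, let $w,w'\in M$, and let $\fa'\subset\fa$ be a subalgebra with $\fa'.w=0$. If $\fa.w+\fa'.w'=M$, then $\fa.(w+tw')=M$ for general $t\in K$.
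\end{lemma}

\begin{proof}
The linear map $\fa\oplus\fa'\to M$, $(a,a')\mapsto a.(w+tw')+a'.w'$, is onto for $t=0$, hence for general $t$. For $t\neq0$ its value is $(a+t^{-1}a').(w+tw')$.
\end{proof}

\begin{proposition}\label{yesprop}
If each factor of $X$ is cominuscule, $B_n/P_n$ or $C_n/P_1$, then $[\fb_0,x]=\fn^-$ for some $x\in\fn^-$. Hence $\tau(X)$ is $G$-spherical.
\end{proposition}

\begin{proof}
Both $\fb_0$ and $\fn^-$ are direct sums over the factors, so the three kinds of factor may be treated separately. We use Lemma \ref{steplem} with $\fa=\fb_0$ and $M=\fn^-$.

{\it Abelian $\fn$.} We argue by induction on the rank, allowing any semisimple $\fg$ and dominant $\lambda$. If $R$ is empty, take $x=0$. Otherwise $R$ contains the highest root $\theta$ of a simple factor. Let $\fh$ be the semisimple subalgebra whose roots are those orthogonal to $\theta$. If $\delta$ is a positive root of $\fh$, then $\theta+\delta$ is not a root, and so neither is its reflection $\theta-\delta$. Thus $\fh$ commutes with $w=f_\theta$. Put $\fa'=\fb_0\cap\fh$. By induction $[\fa',w']=\fn^-\cap\fh$ for some $w'\in\fn^-\cap\fh$.

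It remains to see that $f_\gamma\in[\fb_0,f_\theta]$ when $\gamma\in R$ and $(\gamma,\theta)>0$. For $\gamma=\theta$, use $\ft$. Otherwise $\theta-\gamma$ is a positive root, and it is not in $R$ because $\fn$ is abelian. So $e_{\theta-\gamma}\in\fb_0$, and $[e_{\theta-\gamma},f_\theta]$ is a nonzero multiple of $f_\gamma$.

{\it The case $B_n/P_n$.} Here $\fl=\mathfrak{gl}(W)$ and $\fn^-\simeq W\oplus\Lambda^2W$, and $\fb_0$ consists of the upper triangular matrices in a basis $w_1,\dots,w_n$ of $W$. Take $w=w_n$, so that $\fb_0.w=W$. Let $\fa'$ consist of the elements of $\fb_0$ with zero last column. It is a Borel subalgebra of $\mathfrak{gl}(W')$, where $W'=\langle w_1,\dots,w_{n-1}\rangle$, and $\Lambda^2W\simeq W'\oplus\Lambda^2W'$ as an $\fa'$-module. Induction on $n$, starting from $n=0$, gives $w'$ with $\fa'.w'=\Lambda^2W$.

{\it The case $C_n/P_1$.} Here $R$ consists of $2\ep_1$ and the $\ep_1\pm\ep_j$, $j\geq2$. Take $w=f_{\ep_1+\ep_2}$. Bracketing it with $\ft$, $e_{2\ep_2}$ and the $e_{\ep_2\pm\ep_j}$, $j\geq3$, gives every $f_{\ep_1\pm\ep_j}$, $j\geq 2$. Now take $w'=f_{2\ep_1}$ and $\fa'=\ker(\ep_1+\ep_2)\subset\ft$.
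\end{proof}

\begin{proposition}\label{quadprop}
For $X=G_2/P_1\subset\BP^6$, the variety $\tau(X)=\BP^6$ is $G_2$-spherical.
\end{proposition}

\begin{proof}
The tangent hyperplanes of a smooth quadric cover $\BP^6$. Let $v'$ be a vector of the lowest weight $-\lambda$, and let $z=v+v'$. Then $Kz+\ft.z=\langle v,v'\rangle$. The five vectors $e_\gamma z=e_\gamma v'$, $\gamma\in R$, are nonzero, and their weights are distinct and different from $\pm\lambda$. So $Kz+\fb.z=V$, and $B.[z]$ is dense.
\end{proof}

\begin{remark}
The invariant quadratic form prevents $B$ from having a dense orbit in the vector space $V=K^7$. It is no obstruction in $\BP V$. This accounts for the difference from \cite{LW}, where this case is decided by looking at $V$.
\end{remark}

\section{Restriction to root subsystems}\label{subsect}

By a {\it subsystem} we mean the intersection $\Psi$ of $\Phi$ with a subgroup of the root lattice. Let $H\subset G$ be the connected semisimple subgroup with roots $\Psi$. Then $\fb\cap\fh$ is a Borel subalgebra of $\fh$, and $v$ is a highest weight vector of an irreducible $H$-submodule of $V$. So $X_\Psi=H.[v]\subset X$ is again a homogeneously embedded rational homogeneous variety.

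\begin{lemma}\label{stablelem}
Let $Z\subset\BP V$ be a closed $G$-spherical subvariety. Then every closed irreducible $B$-stable subvariety $Y\subset Z$ has a dense $B$-orbit.
\end{lemma}

\begin{proof}
Suppose first that $Y$ is $G$-stable, and let $\phi\neq 0$ be a $B$-invariant rational function on $Y$. For large $d$ the $B$-module $\{q\in K[Y]_d\mid \phi q\in K[Y]_d\}$ is nonzero, so it contains a $B$-eigenvector $q$. By complete reducibility, $q$ and $\phi q$ lift to $B$-eigenvectors of the same weight in $K[Z]_d$. These are proportional because $Z$ has a dense $B$-orbit. So $\phi$ is constant, and Rosenlicht's theorem applies.

In general, use descending induction on $\dim Y$. If $Y$ is not $G$-stable, then $Q.Y\neq Y$ for some parabolic subgroup $Q\supset B$ with $\dim Q/B=1$. The variety $Q.Y$ is closed and irreducible, so by induction it has a dense $B$-orbit. This orbit lies in $Q.y$ for some $y\in Y$. Hence
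$$
\dim Y+1\leq\dim Q.Y=\dim Q.y\leq\dim B.y+1,
$$
and $B.y$ is dense in $Y$.
\end{proof}

\begin{proposition}\label{subprop}
If $\tau(X)$ is $G$-spherical, then $\tau(X_\Psi)$ is $H$-spherical for every subsystem $\Psi$. In particular $\dim\tau(X_\Psi)\leq\dim(\fb\cap\fh)$.
\end{proposition}

\begin{proof}
Put $Y=\tau(X_\Psi)\subset\tau(X)$. By Lemma \ref{stablelem}, the closure of $B.Y$ has an open $B$-orbit. This orbit meets $B.Y$, so it contains a nonempty open subset of $Y$. At a general point $[z]\in Y$ we therefore have
\begin{equation}\label{incl}
\hat T_{[z]}Y\subset Kz+\fb.z.
\end{equation}

Write $V=V'\oplus V''$, where $V'$ is the sum of the weight spaces with weights in $\lambda+\BZ\Psi$ and $V''$ is the sum of the others. Then $Y\subset\BP V'$. Let $\fs\subset\ft$ be the common kernel of the roots in $\Psi$, so that
$$
\fb=(\fb\cap\fh)\oplus\fs\oplus\bigoplus_{\gamma\in\Phi^+\setminus\Psi}Ke_\gamma.
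$$
The second summand acts on $V'$ by scalars. The third maps $V'$ into $V''$, since $\Phi\cap\BZ\Psi=\Psi$. Projecting \eqref{incl} to $V'$ gives $\hat T_{[z]}Y\subset Kz+(\fb\cap\fh).z$, as required.
\end{proof}

To use this we need a lower bound for the dimension of a tangential variety.

\begin{lemma}\label{dimlem}
Let $\theta\in R$ be the highest root of a simple factor of $G$.
\begin{enumerate}
\item If $\langle\lambda,\theta^\vee\rangle\geq2$, then $\dim\tau(X)\geq2\dim X$.
\item In any case, $\dim\tau(X)\geq\dim X+\#\{\gamma\in R\mid(\gamma,\theta)=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action map $G\times E\to V$ has image the cone over $\tau(X)$. The image of its differential at $(1,f_\theta v)$ contains $E$ and the vectors $f_\gamma f_\theta v$, $\gamma\in R$. Since $\theta+\gamma$ is not a root, $f_\gamma f_\theta v=f_\theta f_\gamma v$, and the distinct weights $\lambda-\theta-\gamma$ do not occur in $E$. Thus
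$$
\dim\tau(X)\geq\dim X+\#\{\gamma\in R\mid f_\theta f_\gamma v\neq0\}.
$$
By the representation theory of $\mathfrak{sl}_2$, the operator $f_\theta^j$ is injective on the $\mu$-weight space whenever $\langle\mu,\theta^\vee\rangle\geq j$. So $f_\theta f_\gamma v\neq0$ if $\langle\gamma,\theta^\vee\rangle<\langle\lambda,\theta^\vee\rangle$, which proves (2). In case (1) this inequality holds for every $\gamma\neq\theta$, since $\theta$ is long and so $\langle\gamma,\theta^\vee\rangle\leq1$. We also have $f_\theta^2v\neq0$, so all $\dim X$ elements of $R$ are counted.
\end{proof}

Say that $\lambda$ is {\it regular} on $\Psi$ if it is orthogonal to no root of $\Psi$.

\begin{corollary}\label{fourcor}
If $\Phi$ has a subsystem $\Psi$ as in the first two columns of the following table, then $\tau(X)$ is not $G$-spherical.
\end{corollary}

\begin{center}
\begin{tabular}{||c|c|c|c|c||}\hline
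$\Psi$ & restriction of $\lambda$ & $\dim X_\Psi$ & $\dim\tau(X_\Psi)$ & $\dim(\fb\cap\fh)$\\ \hline
$A_2$ & regular & $3$ & $\geq6$ & $5$\\
$B_2$ & regular & $4$ & $\geq8$ & $6$\\
$G_2$ & neither $0$ nor $\omega_1$ & $\geq5$ & $\geq10$ & $8$\\
$G_2\times A_1$ & $\omega_1$ on $G_2$, nonzero on $A_1$ & $6$ & $\geq11$ & $10$\\ \hline
\end{tabular}
\end{center}

\begin{proof}
We have $\theta^\vee=\alpha_1^\vee+\alpha_2^\vee$ in types $A_2$ and $B_2$, and $\theta^\vee=\alpha_1^\vee+2\alpha_2^\vee$ in type $G_2$. So Lemma \ref{dimlem}(1), applied to $X_\Psi$, gives the first three bounds on $\dim\tau(X_\Psi)$. The last is Lemma \ref{dimlem}(2), with $\theta$ the positive root of $A_1$. Each row violates the inequality of Proposition \ref{subprop}.
\end{proof}

\section{Elimination of the remaining cases}\label{nosect}

The following proposition, together with Propositions \ref{yesprop} and \ref{quadprop}, completes the proof of Theorem \ref{mainthm}.

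\begin{proposition}
If $\tau(X)$ is $G$-spherical, then either $X=G_2/P_1\subset\BP^6$, or each factor of $X$ is cominuscule, $B_n/P_n$ or $C_n/P_1$.
\end{proposition}

\begin{proof}
Suppose $G$ has a factor of type $G_2$. By the third row of the table, $\lambda$ restricts to $\omega_1$ on it. By the fourth row there is no other factor, since any root in $R$ of another factor would supply the $A_1$. Thus $X=G_2/P_1\subset\BP^6$.

Now suppose there is no factor of type $G_2$. By Proposition \ref{subprop} we may assume that $G$ is simple. If $\alpha$, $\beta$, $\alpha+\beta$ are roots of equal length, the roots in their plane form a subsystem of type $A_2$. The first row of the table therefore says:
\begin{equation}\label{notriple}
\text{$R$ contains no three roots $\alpha$, $\beta$, $\alpha+\beta$ of equal length.}
\end{equation}

{\it Types $A$, $D$, $E$.} All roots have the same length, so \eqref{notriple} says that $\fn$ is abelian.

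{\it Types $B_n$, $C_n$.} Write $\lambda=\sum\lambda_i\ep_i$ with $\lambda_1\geq\dots\geq\lambda_n\geq0$. If $\lambda_i>\lambda_j>0$, then $\lambda$ is regular on the subsystem of type $B_2$ in the plane of $\ep_i$ and $\ep_j$, which the second row excludes. Hence $\lambda=a(\ep_1+\dots+\ep_k)$ with $a>0$, and $P=P_k$. If $1<k<n$, the roots $\ep_1-\ep_n$, $\ep_2+\ep_n$, $\ep_1+\ep_2$ contradict \eqref{notriple}. So $k=1$ or $k=n$. This leaves the cominuscule varieties $B_n/P_1$ and $C_n/P_n$, together with $B_n/P_n$ and $C_n/P_1$.

{\it Type $F_4$.} The roots $\pm\ep_i$, $\pm\ep_i\pm\ep_j$ form a subsystem of type $B_4$. By Proposition \ref{subprop} and the previous case, $\lambda$ is a positive multiple of $\ep_1$ or of $\ep_1+\ep_2+\ep_3+\ep_4$. The second is not dominant, as it pairs negatively with the simple root $\frac12(\ep_1-\ep_2-\ep_3-\ep_4)$. For the first, the two roots $\frac12\bigl(\ep_1\pm(\ep_2+\ep_3+\ep_4)\bigr)$ and their sum $\ep_1$ contradict \eqref{notriple}. So this type does not occur.
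\end{proof}

\end{document}
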